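# Chaos in spring-block trains of two or more blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A train of $N$ blocks, held by a spring on a moving belt with static and kinetic Coulomb friction, is studied analytically. Earlier simulations of this model found chaos only for five or more blocks. We prove that chaos occurs for every $N\ge2$ and every ratio of kinetic to static friction between 0 and 1. With identical springs and a slow belt, a steep cutoff of the spring force produces a horseshoe, and a rigid cutoff produces a chaotic attractor. With linear springs, friction alone produces a chaotic set at every sufficiently high belt speed, provided the last spring is stiff enough. The entropy per cycle of this set is unbounded as the stiffness grows. Two is the smallest possible number of blocks.

## I. Introduction

Chains of blocks and springs are the standard mechanical picture of stick-slip motion. They go back to Burridge and Knopoff [1]. The version that is pulled only at one end is known as the train model [2].

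The evidence for chaos in such chains is largely numerical. De Sousa Vieira found it in a two-block train with velocity-weakening friction [3]. Two blocks that are both tied to the driver have been studied through the maps that connect successive slips [4–6]. In that geometry Huang and Turcotte obtained chaos by giving the blocks unequal Coulomb friction [7]. Chaos has been proved for a single mass with dry friction and periodic forcing [8,9], and for impact systems near grazing [10–12]. We know of no proof for the train model, for any number of blocks.

The closest study is that of Sándor, Járai-Szabó, Tél and Néda [13]. They combined a treadmill experiment with simulations of up to ten blocks, using Coulomb friction and identical springs with exponential cutoffs. They found essentially no chaos for $N<5$. For longer trains, permanent chaos gave way to regular motion at high belt speed. This leaves open whether chaos requires several blocks and a slow belt, or whether these restrictions reflect the chosen springs.

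We show that neither restriction is intrinsic. Theorem 1 concerns the model of Ref. [13] itself, with suitable cutoff parameters, and gives chaos for every $N\ge2$. Theorem 2 uses only linear springs, one of them stiff. It gives chaos with force fluctuations of order one, for every $N\ge 2$ and at arbitrarily high speed.

Section II defines the model and Sec. III contains the theorems and their proofs. The role of $N$ is considered in Sec. IV, and the limits of the results in Sec. V. An auxiliary periodic motion is constructed in the Appendix.

## II. The model

Identical blocks $1,\dots,N$ lie on a belt of velocity $u>0$. Spring 1 joins block 1 to a fixed point, and spring $i$ joins blocks $i-1$ and $i$. A block at rest on the belt stays there until the net spring force reaches $F_{st}$. A sliding block feels the friction force $f_sF_{st}$, where $0<f_s<1$. There is no noise.

We take the mass, the reference spring constant and the friction drop $(1-f_s)F_{st}$ as units. The kinetic friction force is then $\mu=f_s/(1-f_s)$.

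In Ref. [13] a spring of elongation $\Delta l$ has tension $\Delta l$ for $|\Delta l|\le D$, and tension

$$D+\frac{e^{\kappa_+(\Delta l-D)}-1}{\kappa_+}\qquad\text{for }\Delta l>D. \tag{1}$$

There is an analogous cutoff in compression, with exponent $\kappa_-$. The parameters $D,\kappa_-,\kappa_+$ are called $\Delta l_{max},b_1,b_2$ there. By $\kappa_+=\infty$ we mean a rigid cutoff with elastic rebound.

Let $w_i=u-\dot x_i$ be the backward velocity of block $i$ relative to the belt, and put $w_0=u$. Let $T_i$ be the tension of spring $i$ minus its steady sliding value $(N+1-i)\mu$. Put $T_{N+1}=0$ and $b_i=T_i-T_{i+1}$. For springs in a linear range, with constants $k_i$,

$$\dot T_i=k_i(w_{i-1}-w_i),\qquad \dot w_i=b_i\quad\text{while }w_i>0. \tag{2}$$

A block that reaches $w_i=0$ sticks if $-1-2\mu<b_i<1$, and it is released when $b_i$ reaches 1. No block overtakes the belt in the motions constructed below.

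We describe the motion by return maps $\mathcal F$. The Lyapunov exponent of an orbit is $\liminf_j j^{-1}\ln\|D\mathcal F^j\|$. Exponents and topological entropies are given per cycle.

We use one standard fact repeatedly. If the equations depend analytically on a parameter and each switching condition is met transversally, then the final state is analytic in the parameter and the initial data. The resulting error estimates also hold for derivatives with respect to the data.

## III. Analytical results

### A. Identical springs on a slow belt

Here all springs obey the law (1). The section consists of the states in which all blocks are stuck and $b_1=1$. Its coordinates are $\tau_j=T_j$ for $2\le j\le N$, and we put $\tau_{N+1}=0$.

**Theorem 1.** *Let $N\ge2$ and $0<f_s<1$, and let $\kappa_-$ be arbitrary. For every sufficiently small $u$ there is an interval of values $D=N\mu+1+O(u^{1/2})$, of length of order $u^{3/2}$, on which the following hold.*

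*(a) For $\kappa_+=\infty$, the return map sends a compact region with nonempty interior into its own interior. Almost every orbit in this region has Lyapunov exponent greater than $0.01$.*

*(b) Let $\kappa_+$ be sufficiently large or infinite. Label a cycle 1 if the first spring reaches its cutoff, and 0 otherwise. Every sequence without two consecutive zeros is realized by a motion, and every periodic such sequence by a periodic motion. There is a compact invariant set with topological entropy at least $\ln\frac{1+\sqrt5}2$.*

We first find the return map for linear springs, and then add the cutoff. Write $h=u^{1/4}$ and $t_0=\pi/\sqrt2$.

**Single slips.** Let block $i$ start from rest with $b_i$ near 1, and let its neighbors be held on the belt.

- For $1<i<N$ we have $\dot b_i=-2w_i$, and $T_i+T_{i+1}$ is constant. The slip lasts $t_0$ and exchanges $T_i$ with $T_{i+1}$.
- For $i=N$ the slip lasts $\pi$ and reverses the sign of $T_N$.
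- For $i=1$ the point $(b_1,\sqrt2(w_1-u/2))$ rotates with angular velocity $\sqrt2$, and $T_1+T_2$ grows at rate $u$. The slip exchanges $T_1$ with $T_2$ and adds $ut_0/2+O(u^2)$ to each.

While block 1 is stuck, $T_1$ grows at rate $u$.

Near the state $T=(1,0,\dots,0)$, a tension pulse can therefore run down the chain, change sign, and run back. Each block releases the next one just before it stops. These short overlaps determine how the state drifts from one cycle to the next.

**Lemma 1.** *Let block $i$ slip alone. Suppose that, with its neighbor $j$ held, it would stop in a state (the virtual end) with $b_i=-1+O(h^2)$ and $b_j=1+q$. Let $q/h^2$ lie in a compact subset of $(0,\infty)$, and let no third block be near threshold.*

*Then $j$ is released, and $i$ stops within a time $O(h)$. Afterwards $j$ moves as if it had started alone from rest. Up to $O(h^5)$, its starting state is the virtual end with both blocks displaced backward by $q^2/6$.*

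*Proof.* Let $j$ be released at $t=0$. In its virtual motion, block $i$ needs a further time $d=\sqrt{2q}\,(1+O(h^2))$ to stop. For $t=O(h)$ the displacement of $j$ is $t^2/2+O(h^4)$. This is also the additional force on $i$, which therefore runs ahead of its virtual motion by $t^4/24+O(h^6)$. Its stopping time changes by $O(h^3)$, so it stops $d^4/24+O(h^6)$ beyond the virtual end.

Now continue the subsequent motion of $j$ backward in time, with $i$ frozen at its final position. The true force on $j$ is smaller than the force in this continuation by $(d-t)^2/2+O(h^4)$. Integrating twice shows that at $t=0$ the continuation has displacement $d^4/24+O(h^6)$ and velocity $O(h^3)$. Its turning point is thus also at $d^4/24+O(h^6)$.

Finally, $d^4/24=q^2/6+O(h^6)$, and the belt changes $T_1$ by only $O(uh)=O(h^5)$ during the overlap. Measure times and velocities in units of $h$, and displacements in units of $h^2$. The equations are then analytic in $h$ and all events are transversal, so the remainders are analytic. ∎

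**Lemma 2.** *Let $\tau=h^2y$, with $y$ in a compact subset of the cone defined by $y_2>y_{j+1}$ and $y_2+y_j>0$ for $2\le j\le N$. For linear springs the return map is*

$$\tau'=\tau+h^4\,[V(y)+O(h)], \tag{3}$$

*with a remainder analytic in $(y,h)$. Here $V_2=S-\Phi_2$ and $V_j=\Phi_{j-1}-\Phi_j$ for $j\ge3$, where*

$$\Phi_j=\frac{(y_2-y_{j+1})^2+(y_2+y_j)^2}{6},\qquad S=\pi+(2N-3)t_0 .$$

*Proof.* We follow the slips in the order $1,2,\dots,N,\dots,2,1$. The pulse has height $P=1+\tau_2+O(h^4)$.

On the way down, the virtual end of block $j-1$ has $(T_{j-1},T_j,T_{j+1})=(\tau_j,P,\tau_{j+1})$ up to $O(h^4)$. It releases block $j$ with $q=\tau_2-\tau_{j+1}+O(h^4)>0$.

On the way back, the virtual end of block $j$ has the corresponding tensions $(\tau_j,-P,\tau_{j+1})$. It releases block $j-1$ with $q=\tau_2+\tau_j+O(h^4)>0$.

During each slip, any other neighbor goes from $b\approx-1$ to $b\approx0$ and stays stuck. Every block stops with $b\approx-1>-1-2\mu$, so it sticks. This confirms the order of the slips.

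By Lemma 1, each of the two overlaps of blocks $j-1$ and $j$ lowers the value $\tau_j$ by $q^2/6$. If $j<N$, it raises $\tau_{j+1}$ by the same amount. Together the two overlaps give the flux $h^4\Phi_j$.

The belt adds $ut_0/2$ to the value $\tau_2$ in each of the two slips of block 1. In between, this value is held by spring 1 for a time $2(N-2)t_0+\pi+O(h)$ and grows at rate $u$. The total is $h^4S+O(h^5)$. After the last slip only $T_1$ changes, until $b_1=1$ again. ∎

Consider the deviations of the tensions from $0,\pm1$. Each step of this proof acts on them by a signed permutation, plus $h^4$ times an analytic function of $h$ and of the deviations divided by $h^2$. Its derivative is therefore a signed permutation plus $O(h^2)$. We shall use this to follow a perturbation of the first slip through the rest of the cycle.

**The balanced state.** We look for a zero of $V$ in the cone. Starting from $y_{N+1}=0$, define

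$$y_j=\sqrt{r-(1-y_{j+1})^2}-1,\qquad j=N,\dots,2. \tag{4}$$

If $r\ge4$ and $0\le y_{j+1}<1$, then $y_j>y_{j+1}$. For $r=4$ all $y_j$ are below 1, whereas $y_N=1$ for $r=5$. Take the smallest $r>4$ at which some $y_j$ equals 1. This must be $y_2$, since otherwise $y_{j-1}=\sqrt r-1>1$.

Thus $1=y_2>\dots>y_N>0$, and all $\Phi_j$ equal $r/6$. Multiplying by $\sqrt{6S/r}$ gives a zero $y^*$ of $V$ in the cone.

Let $B=(\partial V_j/\partial y_l)_{j,l\ge3}$ at $y^*$. For $N=2$, this matrix and the variable $Y$ below are absent. With the positive numbers $\alpha_j=(y_2^*-y^*_{j+1})/3$ and $\alpha_j'=(y_2^*+y_j^*)/3$, the nonzero entries are

$$B_{j,j-1}=\alpha'_{j-1},\qquad B_{jj}=-\alpha_{j-1}-\alpha'_j,\qquad B_{j,j+1}=\alpha_j .$$

A diagonal scaling makes $B$ symmetric. Its column sums are nonpositive, and the first is negative. By the Perron–Frobenius theorem its largest eigenvalue has a positive eigenvector. Summing the components of the eigenvalue equation shows that this eigenvalue is negative. In a suitable norm we therefore have, for some $c>0$ and small $h$,

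$$\|I+h^2B\|\le1-ch^2 . \tag{5}$$

Since the $\Phi_j$ are quadratic forms, $DV(y^*)y^*=-2Se_2$, where $e_2$ is the unit vector along $y_2$. Together with the invertibility of $B$, this shows that $DV(y^*)$ is invertible.

For each $A\in[\frac14,\frac34]$, the implicit function theorem now gives a point $\tau^A=h^2(y^*+O(h))$ at which (3) reads $\tau'=\tau+\frac12u^2Ae_2$. Moreover $d\tau^A_2/dA=-h^6[y_2^*/(4S)+O(h)]$.

**Contact with the cutoff.** Just after the release of block 1, for $t=O(u)$, the linear motion has

$$T_1=1+\tau_2+ut-t^2/2+O(u^4).$$

Its maximum exceeds $1+\tau_2$ by $u^2/2+O(u^4)$, an amount that depends only on $u$. Choose $D$ so that for $\tau=\tau^A$ this maximum equals the cutoff value $D-N\mu$. As $A$ varies, $D$ fills an interval of the kind stated in the theorem.

The tensions of the other springs stay below $(N-1)\mu+1+o(1)$, and all tensions stay above $\mu-1-o(1)$. Hence no other cutoff is reached.

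Introduce $X\in\mathbb R$ and $Y\in\mathbb R^{N-2}$ by $\tau-\tau^A=\frac12u^2(X,Y)$, and let $\kappa_+=\infty$. For $X<0$ there is no contact. For $0<X\le\frac45$, block 1 meets the cutoff after its release, with laboratory velocity $\nu=u\sqrt X\,(1+O(u^2))$. This velocity is analytic in $\sqrt X$ because the maximum is nondegenerate.

The rebound changes $w_1$ from $u-\nu$ to $u+\nu$. The rotating point $(b_1,\sqrt2(w_1-u/2))$ gains $4u\nu$ in squared radius and $2\sqrt2\,\nu$ in angle. The virtual end is therefore reached earlier by $2\nu$, with $b_1$ lower by $2u\nu$. The relative errors are $O(u^2)$.

Both $T_1+T_2$ and $T_1-T_2$ are thus lowered by $2u\nu$. So $T_1$ drops by $2u^2\sqrt X$, while $T_2$ is unchanged, up to $O(u^4\sqrt X)$. The remaining slips carry $T_1$ into $\tau_2'$. With $X_+=\max(X,0)$ we obtain

$$X'=X+A-4\sqrt{X_+}+h^2R_1,\qquad Y'=Y+h^2(BY+R_2). \tag{6}$$

By Lemma 2 and the remark after it, $R_1$ and $R_2$ are smooth functions of $(X,Y,\sqrt{X_+})$. As $h\to0$ they converge in $C^1$ on bounded sets to linear functions, and the limit of $R_2$ does not involve $Y$.

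The square root in (6) is Nordmark's grazing singularity. The use below of the map induced on the contacts also follows the work on impact oscillators [10,11].

*Proof of Theorem 1(a).* Let $\mathcal T=\{-3\le X\le\frac45,\ \|Y\|\le Y_0\}$. For $0\le X\le\frac45$ we have $-3<X-4\sqrt X\le0$. Hence $-3<X'<\frac45$ throughout $\mathcal T$ when $h$ is small.

By (5), $\|Y'\|\le(1-ch^2)Y_0+h^2(C+o(1))$, with $C$ independent of $Y_0$. For $Y_0>C/c$ the region $\mathcal T$ is therefore mapped into its interior.

Without contact, $X$ increases by $A+O(h^2)$ per cycle. So an orbit that avoids $X=0$ has a contact at least once in every 14 cycles. At a contact, take a tangent vector with $\|\delta Y\|\le|\delta X|$. Then

$$|\delta X'|\ge\Big(\frac{2-O(h^2)}{\sqrt X}-1\Big)|\delta X|\ge1.23\,|\delta X|,$$

$$\|\delta Y'\|\le\Big(1+\frac{O(h^2)}{\sqrt X}\Big)|\delta X|\le\Big(\frac1{1.23}+O(h^2)\Big)|\delta X'| .$$

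Each of the at most 13 following cycles without contact has derivative $I+O(h^2)$. At the next contact the vector again satisfies $\|\delta Y\|\le|\delta X|$, and $|\delta X|$ has grown by a factor of at least 1.2. The Lyapunov exponent is thus at least $(\ln1.2)/14>0.01$.

Away from $X=0$ the Jacobian of (6) is nonsingular. The orbits that ever meet $X=0$ therefore form a null set. ∎

*Proof of Theorem 1(b).* Put $\xi=\sqrt X/A$. Let $Q_1$ and $Q_2$ be the parts of $\mathcal T$ with $\xi\in[\frac18,\frac5{16}]$ and $\xi\in[\frac38,\frac58]$, respectively. Both lie in $0<X<A/2$.

By (6), $\mathcal F(Q_2)$ lies in $X<0$. For $l=1,2$, the $X$ component of $\mathcal F^l$ on $Q_l$ is

$$A\,(l-4\xi+A\xi^2)+O(h^2).$$

It exceeds $A/2$ on the left face of $Q_l$ and is negative on the right face. The $Y$ component has norm less than $Y_0$.

These strict inequalities persist for large finite $\kappa_+$. Indeed, at fixed $u$ the contact velocity is bounded away from zero on $Q_1\cup Q_2$. Energy balance in the potential of (1) shows that the depth and duration of the contact are $O(\kappa_+^{-1}\ln\kappa_+)$, and that the exit velocity tends to the reversed entry velocity. The other events remain transversal. So the return map is continuous on $Q_1\cup Q_2$ and converges uniformly to the rigid one. For $X<0$ it does not depend on $\kappa_+$.

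We conclude with the usual covering argument [14]. For a cyclic word $l_1,\dots,l_m$, take points $(X_j,Y_j)\in Q_{l_j}$, and let $(X_j',Y_j')$ be their images under $\mathcal F^{l_j}$. Replace $Y_{j+1}$ by $Y'_j$. Replace $X_j$ by the point of its interval nearest to $X_j+X_j'-X_{j+1}$.

This continuous map of $\prod_jQ_{l_j}$ into itself has a fixed point by Brouwer's theorem. The inequalities on the faces exclude the endpoints of the intervals, so $X_j'=X_{j+1}$ for all $j$. We have found a periodic orbit with the given itinerary. Compactness then gives an orbit for every infinite word.

A visit to $Q_1$ produces the label 1, and a visit to $Q_2$ produces the labels 10. The orbits with these itineraries form a compact invariant set. The labels map it continuously onto the sequences without two consecutive zeros, whose entropy is $\ln\frac{1+\sqrt5}2$. ∎

### B. Linear springs with one stiff link

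We now take linear springs with $k_1=\dots=k_{N-1}=1$ and $k_N=\varepsilon^{-2}$, so friction is the only nonlinearity. Put $n=N-1$, and call blocks $n$ and $N$ the *pair*. Its *breakaway force* is the value of $T_n$ at the release that starts a slip of the whole pair.

**Theorem 2.** *Let $N\ge2$ and $0<f_s<1$. There is a speed $u_0$, equal to zero for $N=2$, with the following property. For each $u>u_0$ there are an interval $I$ of positive length and constants $c,C>0$ such that, for all sufficiently small $\varepsilon$:*

*(a) For every sequence $F_1,F_2,\dots$ in $I$, there is a motion whose $j$th breakaway force lies within $C\varepsilon$ of $F_j$ for all $j$.*

*(b) The return map has a compact invariant set that factors onto the full shift on at least $c/\varepsilon$ symbols. Its topological entropy, and the Lyapunov exponent of each of its orbits, are at least $\ln(c/\varepsilon)$.*

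*(c) This set lies in a box of the section that is independent of $\varepsilon$. A fraction of at least $c^j$ of the box stays in the expanding part of the box for $j$ cycles.*

The mechanism is a feedback loop. The stress frozen into the stiff spring sets the breakaway force, which sets the duration of the slip. The duration sets the phase of the fast internal vibration at arrest, and that phase sets the next frozen stress. A similar amplification through a phase is familiar from kicked oscillators [15].

**The reduced chain.** Replace the pair by one body of mass 2, which sticks on reaching the belt velocity and is released when $T_n$ reaches a given value $F$. As section, take the states in which this body is stuck and $T_n=1$. Let $\zeta$ be coordinates on it; there are none for $N=2$.

**Lemma 3.** *Fix $F_*\in(1,2)$. Let $u$ be sufficiently large, or arbitrary if $N=2$. The reduced chain with $F=F_*$ has a periodic motion through a point $\zeta_*$. In this motion only the last body sticks, it does so once per period, and all events are transversal.*

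*Near $(F_*,\zeta_*)$, let $H_0(F,\zeta)$ be the return map, $t_*(F,\zeta)$ the duration of the slip, and $-2g(F,\zeta)$ the value of $T_n$ at arrest. At $(F_*,\zeta_*)$:*

1. *$\partial_\zeta H_0$ has spectral radius less than 1;*
2. *$2g=F_*+O(1/u)$, and $2g=F_*$ if $N=2$;*
3. *$\partial_Ft_*\ne0$.*

The proof is in the Appendix.

For the full chain, the section consists of the states in which both blocks of the pair are stuck and $T_n=1$. Its coordinates are $\zeta$ and $p=T_N$. Put

$$F=1+p,\qquad f=F/2,\qquad a=\sqrt{1-f^2}.$$

We work near $p_*=1-\eta$, where $a=\sqrt{\eta-\eta^2/4}$. Choose $\eta>0$ small and then, if $N>2$, choose $u$ large. Near $(p_*,\zeta_*)$ we then have

$$a<f,\qquad a<g,\qquad g-a<1+\eta<g+a<1+2\mu . \tag{7}$$

**Lemma 4.** *There is a phase $\theta_*$ with the following property. Let $(p,\zeta)$ be near $(p_*,\zeta_*)$. Whenever the number $\theta$ below is near $\theta_*$ modulo $2\pi$, the return map is*

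$$p'=G(p,\zeta,\theta,\varepsilon),\qquad\zeta'=H(p,\zeta,\theta,\varepsilon),\qquad\theta=\Psi(p,\zeta,\varepsilon)/\varepsilon. \tag{8}$$

*The functions $G,H,\Psi$ are analytic, including at $\varepsilon=0$, and $G,H$ have period $2\pi$ in $\theta$. At $\varepsilon=0$ we have $H=H_0(F,\zeta)$ and $\Psi=\sqrt2\,t_*(F,\zeta)$. At $(p_*,\zeta_*,\theta_*,0)$ we have $G=p_*$ and $\partial_\theta G\neq0$.*

*Proof.* Define $W,\rho,\beta$ by

$$w_{n,N}=W\pm\varepsilon\rho/\sqrt2,\qquad b_{n,N}=T_n/2\pm\beta,$$

and put $\chi=\beta+i\rho$. Let $Z$ collect $T_1,\dots,T_n$, the laboratory velocities of the first $n-1$ blocks, and $u-W$.

While the pair is stuck, $T_N$ is constant and $Z$ obeys the reduced equations exactly. In the short stages we use the time $s=t/\varepsilon$ and the velocities $\hat w_i=w_i/\varepsilon$ for $i=n,N$. Then $dT_N/ds=\hat w_n-\hat w_N$, a slipping block has $d\hat w_i/ds=b_i$, and $dZ/ds=O(\varepsilon)$. These equations are analytic in $\varepsilon$. It suffices to solve them at $\varepsilon=0$ and check transversality.

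*Start.* Block $n$ is released at $T_n=F$. It moves alone, with $b_n=\cos s$, $\hat w_n=\sin s$ and $b_N=F-\cos s$. Block $N$ is released transversally when $\cos s=p$. At that moment

$$|\chi|^2=\frac{(1-p)^2}4+\frac{1-p^2}2=a^2 .$$

*Joint slip.* All blocks now slide, so the equations are linear:

$$\dot Z=LZ+O(\varepsilon)\rho,\qquad\dot\chi=\frac{i\sqrt2}{\varepsilon}\chi+\frac{\dot T_n}2 .$$

Here $L$ generates the sliding motion of the reduced chain. Multiply the system by $\varepsilon$. Its matrix is then analytic in $\varepsilon$, with separated eigenvalue groups $0$ and $\pm i\sqrt2$ at $\varepsilon=0$. The variable $\chi$ enters the $Z$ equation only at order $\varepsilon^2$.

An analytic linear change $\tilde Z=Z+O(\varepsilon^2)$, $\tilde\chi=\chi+O(\varepsilon)$ therefore decouples the system exactly:

$$\dot{\tilde Z}=(L+O(\varepsilon))\tilde Z,\qquad\dot{\tilde\chi}=i\Omega\tilde\chi,\qquad\varepsilon\Omega=\sqrt2+O(\varepsilon).$$

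The frequency $\Omega$ is real because sliding conserves a positive definite energy.

Let $t_r$ be the time near $t_*$ at which $\tilde W$ decreases through the value $\varepsilon$. Define $\theta=\arg\tilde\chi(0)+\Omega t_r$. Then $\Psi=\varepsilon\theta$ is analytic and equals $\sqrt2\,t_*$ at $\varepsilon=0$. The state at $t_r$, including $\hat w_n$ and $\hat w_N$, is analytic in $(p,\zeta,\theta,\varepsilon)$.

No block stops before $t_r$:

- On an initial interval of fixed length, $b_n,b_N>0$ because $f>a$.
- On a final interval of fixed length, $b_n,b_N<0$ because $g>a$. At $t_r$ we still have $\hat w_{n,N}\ge1-a/\sqrt2-O(\varepsilon)>0$.
- Between these intervals $W$ is bounded away from zero.
- For $i<n$, the velocity $w_i$ is bounded away from zero throughout the cycle, by Lemma 3.

*Arrest.* Count $s$ from $t_r$. At $\varepsilon=0$,

$$\hat w_{n,N}=1-gs\pm\frac a{\sqrt2}\sin(\theta+\sqrt2s),$$

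and both have negative derivative. Let $\vartheta$ be the value of $\theta+\sqrt2s$ at the zero of $\hat w_n$. Then $\theta=\vartheta-(\sqrt2+a\sin\vartheta)/g$, so $d\theta/d\vartheta>0$.

For $\pi<\vartheta<2\pi$, block $n$ stops first. At that moment $\hat w_N=-\sqrt2a\sin\vartheta$ and $b_N=-g-a\cos\vartheta$. Block $N$ continues alone, conserving $b_N^2+\hat w_N^2$. It stops at $b_N=-R$, where

$$R^2=(g+a\cos\vartheta)^2+2a^2\sin^2\vartheta,\qquad\frac{dR^2}{d\vartheta}=-2a\sin\vartheta\,(g-a\cos\vartheta)>0 .$$

Both stops are transversal, and both blocks stick by (7). Block $n$ is not released meanwhile, since $b_n\le R-2g<0$.

As $\vartheta$ goes from $\pi$ to $2\pi$, $R$ increases from $g-a$ to $g+a$. By (7) we may define $\theta_*$ by the condition $R=1+\eta$ at $(p_*,\zeta_*)$.

*Reloading.* Now $T_N=-R$, and $T_n$ rises from $-2g$. At $T_n=1-R$, block $n$ slips alone for a time $s=\pi$. This is a precursor of the kind seen in side-driven chains [16]. It takes $b_n$ from 1 to $-1$ and raises $T_N$ monotonically to $2-R<1$, so block $N$ stays stuck. The pair then remains stuck until $T_n=1$.

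At $\varepsilon=0$ the short stages leave $Z$ unchanged. Hence $H=H_0$ and $G=2-R$. ∎

*Proof of Theorem 2.* Choose a short closed interval $J$ around $\theta_*$. Let $\mathcal Z$ be a small closed ball around $\zeta_*$, in a norm in which $\partial_\zeta H_0$ contracts. Let $\mathcal P$ be a still smaller closed interval around $p_*$.

By Lemmas 3 and 4, the following hold on $\mathcal P\times\mathcal Z\times J$ for small $\varepsilon$:

- $H$ takes values in $\mathcal Z$, and $\partial_\theta H=O(\varepsilon)$.
- $|\partial_p\Psi|$ and $|\partial_\theta G|$ are bounded away from zero.
- At the two ends of $J$, the values of $G$ lie on opposite sides of $\mathcal P$.

The expanding part of the box $\mathcal P\times\mathcal Z$ is the compact set $E$ on which $\theta\in J$ modulo $2\pi$.

Call a graph $\zeta(p)\in\mathcal Z$ over $\mathcal P$ *horizontal* if its slope is at most $\gamma$. Fix $\gamma>0$ so small that $|d\Psi/dp|$ is bounded away from zero along such graphs. Where a horizontal graph meets $E$, Eq. (8) gives

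$$\frac c\varepsilon\le\Big|\frac{dp'}{dp}\Big|\le\frac C\varepsilon,\qquad\Big\|\frac{d\zeta'}{dp}\Big\|\le C. \tag{9}$$

Distribute $m\ge c/\varepsilon$ disjoint closed intervals $P_1,\dots,P_m$ evenly in $\mathcal P$. Give each a length of order $\varepsilon$, large enough that $\theta$ changes by more than $4\pi$ over it along any horizontal graph.

Over each $P_l$, the graph contains an arc on which $\theta$ runs through a copy of $J$. The image of this arc crosses $\mathcal P$, and by (9) it has slope $O(\varepsilon)\le\gamma$. A closed subarc is therefore mapped onto a horizontal graph.

Repeating this step gives nested arcs, and hence an orbit in $E$ that visits any prescribed sequence of the intervals $P_l$. Since the breakaway force is $1+p$, this proves (a) with $I=1+\mathcal P$.

The points whose forward orbits stay in $E$ and over $\bigcup_lP_l$ form a compact invariant set. Its itinerary map is continuous and onto the full shift on $m$ symbols. By (9), tangent vectors of slope at most $\gamma$ keep this property and grow by at least $c/\varepsilon$ per cycle. This proves (b).

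Finally, each line $\zeta=\text{const}$ contains $m^j$ disjoint arcs that stay in $E$ for $j$ cycles. By (9), each has length at least $|\mathcal P|(\varepsilon/C)^j$. Integrating over $\zeta$ and decreasing $c$ proves (c). ∎

## IV. The role of the system size

For one block, the release state $w_1=0$, $b_1=1$ is a single point. A motion that is released twice is therefore periodic, whatever the spring law. The theorems thus show that the smallest train capable of chaotic stick-slip motion has exactly two blocks.

Neither mechanism changes as blocks are added. The leading part of (6), $X'=X+A-4\sqrt{X_+}$, is the same for every $N$, and so are the bounds in Theorem 1. In Theorem 2 the entropy is at least $\frac12\ln k_N-O(1)$ for every fixed $N$.

The admissible parameters do depend on $N$. Equation (4) implies $1-y_j\le(1-y_{j+1})^2/3$. The first overlap of the balanced pulse therefore has

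$$\frac{y_2^*-y_3^*}{y_2^*}\le3^{\,1-2^{N-2}}.$$

The speeds covered by Theorem 1 should accordingly be expected to shrink very quickly with $N$. Theorem 2 needs no fine tuning, since at any speed above $u_0$ it holds for every sufficiently stiff last spring.

## V. Discussion

Chaos in the conveyor-belt train had been observed in simulations with five to ten blocks [13]. We have proved that it occurs for every $N\ge2$, without noise, periodic forcing, velocity-dependent kinetic friction or unequal blocks. We have also proved that high belt speed does not exclude it. There is no conflict with Ref. [13], whose soft cutoff corresponds to $D\approx0.5$ and $\kappa_+\approx0.4$ in our units.

The two results have different limitations. Theorem 1 uses identical springs with the force law of Ref. [13], but its parameter window is narrow and its chaotic force fluctuations are only of order $u^2$. Attraction is proved only for the rigid cutoff. In Theorem 2 the fluctuations stay of order one as $\varepsilon\to0$, but the chaotic set is not shown to attract. Part (c) does show that its escape rate stays bounded while its Lyapunov exponent diverges. The thresholds in both theorems are not explicit, and noise is not treated.

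The motions of Theorem 2 can also be realized with identical preloaded springs, which have stiffness $\varepsilon^{-2}$ below the tension $3\mu/2$ and stiffness 1 above it. Along these motions the last tension is at most $\mu+O(1)$, while the others are at least $2\mu-O(1+u)$. For large $\mu$, only the last spring is then on its stiff branch. Close-wound extension springs have a characteristic of this type, which suggests an experimental test if the internal vibration is weakly damped.

## Appendix: The periodic motion of the reduced chain

For $N=2$ the slip is an arc of a single harmonic oscillation. It has $2g=F$ and $t_*=2\sqrt2\,[\pi-\arctan(F/(\sqrt2u))]$, which proves Lemma 3 in this case.

Now let $n\ge2$. The mass matrix is $M=\mathrm{diag}(1,\dots,1,2)$. The stiffness matrix $K$ is tridiagonal, with diagonal $(2,\dots,2,1)$ and off-diagonal entries $-1$.

**Lemma 5.** *The normal frequencies $\omega_1<\dots<\omega_n$ are linearly independent over $\mathbb Q$.*

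*Proof.* Their squares lie in $(0,4)$ and are the roots of the integer polynomial $\Gamma(\lambda)=\det(K-\lambda M)$. Its leading coefficient is $\pm2$, the next is $\pm(4n-3)$, and $\Gamma(0)=1$.

For a root $\lambda=2-2\cos q$ with $0<q<\pi$, the mode has components $\sin jq$. The equation of the last body becomes

$$\cos\frac{(2n-1)q}2=2\cos\frac{(2n+1)q}2 . \tag{10}$$

Suppose that $\Gamma$ is reducible. Then it has a monic integer factor of positive degree. Kronecker's theorem [17] states that an algebraic integer whose conjugates all lie in $[-2,2]$ is twice the cosine of a rational multiple of $\pi$. So (10) has a solution $q\in\pi\mathbb Q$.

The right side of (10) is then an algebraic integer, and all conjugates of the left side lie in $[-1,1]$. The common value must be $0$ or $\pm1$. If it is $0$, then $q\in\pi\mathbb Z$, which is excluded. If it is $\pm1$, then $(2n-1)q\in2\pi\mathbb Z$ and $2\cos q=1$. This makes the odd number $2n-1$ a multiple of 6. Hence $\Gamma$ is irreducible.

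The 2-adic Newton polygon of $\Gamma$ shows that one root has valuation $-1$ and all others have valuation 0. Suppose that $\sum m_j\omega_j=0$ with coprime integers $m_j$, and pick an odd $m_j$. By irreducibility, we can embed the algebraic numbers in $\overline{\mathbb Q}_2$ so that $\omega_j^2$ is the root of valuation $-1$. The $j$th term then has valuation $-\frac12$, while all other terms have nonnegative valuation. Their sum cannot vanish. ∎

*Proof of Lemma 3.* Let $Z=(T,v)$, where $v$ denotes the laboratory velocities. The sliding flow $e^{tL}$ preserves the squared norm $\sum T_i^2+\sum M_{ii}v_i^2$. Let $e$ be the coordinate vector of $v_n$. While the last body is stuck, $\dot Z=LZ+\frac12T_ne$.

Write $\omega=\omega_1$, and let $\phi$ be the fundamental mode with $\phi_n=1$ and $\phi_0=0$. It is positive by the Perron–Frobenius theorem. It is strictly increasing because $\phi_i-\phi_{i-1}=\omega^2\sum_{j\ge i}M_{jj}\phi_j$.

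Put $Z_0=(0,\phi)$ and $\delta=1/u$, and write

$$Z(t)=e^{tL}\big(uZ_0+\delta z(t)\big).$$

The vector $z$ is constant during sliding. For bounded $z$ we have $v_i=u\phi_i\cos\omega t+O(\delta)$. So only the last body can reach the belt velocity, and only within a time $O(\delta)$ of a multiple of $2\pi/\omega$.

For $t=\delta\sigma$, with $z_n$ denoting the $v_n$ component of $z$,

$$v_n=u+\delta\Big(z_n-\frac{\omega^2\sigma^2}2\Big)+O(\delta^2),\qquad T_n=2\omega^2\sigma+O(\delta). \tag{11}$$

During sticking, $dz/d\sigma=\omega^2\sigma e+O(\delta)$. All these expressions are analytic in $\delta$.

A shift of the time origin by $O(\delta^2)$ adds any bounded multiple of $LZ_0$ to $z$, up to $O(\delta^2)$. On the section we may therefore require that $z$ lie in the hyperplane $\mathcal H=(LZ_0)^\perp$, which contains $e$ and $Z_0$.

Let $\Pi$ be the orthogonal projection that sets $z_n$ to zero. By (11), the conditions $T_n=1$ and $v_n=u$ determine $\sigma$ and $z_n$. Thus $\zeta=\Pi z$ is a coordinate on the section.

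To leading order, release occurs at $\sigma=F/(2\omega^2)$, where $z=\zeta+F^2e/(8\omega^2)$. Advancing the time origin by one period replaces this vector by

$$z^-=U\Big(\zeta+\frac{F^2}{8\omega^2}e\Big),\qquad U=e^{2\pi L/\omega}.$$

If $z_n^->0$, the body sticks transversally at $\sigma=-\sqrt{2z_n^-}/\omega$. Up to $O(\delta)$, sticking changes only $z_n$. Therefore

$$H_0=\Pi z^-+O(\delta),\qquad t_*=\frac{2\pi}\omega-\delta\Big(\frac F{2\omega^2}+\frac{\sqrt{2z_n^-}}\omega\Big)+O(\delta^2). \tag{12}$$

At $\delta=0$ the return map has the fixed point $\zeta=F^2\Pi Z_0/(8\omega^2)$. There $z^-=F^2Z_0/(8\omega^2)$, and the force at arrest is $T_n=-F$.

The derivative $\Pi U$ has norm at most 1. An eigenvector whose eigenvalue has modulus 1 would lose no norm in the projection. It would thus be an eigenvector of $U$ with $z_n=0$. By Lemma 5, the eigenvalues of $U$ on $\mathcal H$, namely 1 and $e^{\pm2\pi i\omega_j/\omega}$ for $j\ge2$, are distinct. Each eigenvector therefore belongs to a single normal mode. No mode vanishes at the last body, since the three-term recurrence would then make it vanish everywhere. So $\Pi U$ has spectral radius less than 1.

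The fixed point consequently persists for small $\delta$, with properties 1 and 2. Differentiating (12) there gives

$$\partial_Ft_*=-\frac{\delta}{2\omega^2}\Big(1+\frac{\langle e,Ue\rangle}{\langle e,e\rangle}\Big)+O(\delta^2).$$

The bracket vanishes only if $Ue=-e$. This is impossible because $\langle Z_0,Ue\rangle=\langle Z_0,e\rangle\ne0$. Property 3 follows. ∎

## References

[1] R. Burridge and L. Knopoff, Bull. Seismol. Soc. Am. **57**, 341 (1967).

[2] M. de Sousa Vieira, Phys. Rev. A **46**, 6288 (1992).

[3] M. de Sousa Vieira, Phys. Lett. A **198**, 407 (1995).

[4] J. Nussbaum and A. Ruina, Pure Appl. Geophys. **125**, 629 (1987).

[5] U. Galvanetto and C. Knudsen, Nonlinear Dyn. **13**, 99 (1997).

[6] M. Dragoni and S. Santini, Nonlin. Processes Geophys. **17**, 777 (2010).

[7] J. Huang and D. L. Turcotte, Geophys. Res. Lett. **17**, 223 (1990).

[8] N. Begun and S. Kryzhevich, arXiv:1302.3377.

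[9] K. U. Kristiansen, arXiv:2102.10658.

[10] A. B. Nordmark, J. Sound Vib. **145**, 279 (1991); Phys. Rev. E **55**, 266 (1997).

[11] W. Chin, E. Ott, H. E. Nusse, and C. Grebogi, Phys. Rev. E **50**, 4427 (1994).

[12] S. Kryzhevich, arXiv:1106.4344; S. Kryzhevich and M. Wiercigroch, arXiv:1106.3589.

[13] B. Sándor, F. Járai-Szabó, T. Tél, and Z. Néda, *Chaos on the conveyor belt*, arXiv:1304.3667 (2013).

[14] P. Zgliczyński and M. Gidea, J. Differential Equations **202**, 32 (2004).

[15] G. M. Zaslavsky, Phys. Lett. A **69**, 145 (1978); Q. Wang and L.-S. Young, Commun. Math. Phys. **225**, 275 (2002).

[16] S. Maegawa, A. Suzuki, and K. Nakano, Tribol. Lett. **38**, 313 (2010).

[17] L. Kronecker, J. Reine Angew. Math. **53**, 173 (1857).
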